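\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ass}{Ass}
\DeclareMathOperator{\dstab}{dstab}
\DeclareMathOperator{\astab}{astab}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Act}{Act}
\def\N{\mathbb N}
\def\one{\mathbf 1}

\begin{document}

\title[Depths of Powers of Ideals with Linear Syzygies]{Stability of Depths of Powers of Ideals with Linear Syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all depth functions of homogeneous ideals with linear powers over an infinite field: they are the functions that decrease strictly until they become constant. We bound the index of depth stability by the analytic spread for these ideals and for two further classes of linearly presented ideals. For every polymatroidal ideal we give closed formulas for the depths of all powers and for the indices of stability of depth and of associated primes. The depth functions of polymatroidal ideals turn out to be exactly the convex, eventually constant functions.
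\end{abstract}

\maketitle

\section*{Introduction}

Let $I$ be a nonzero proper homogeneous ideal of the polynomial ring $R=K[x_1,\ldots,x_r]$ over a field $K$. The map $n\mapsto\depth R/I^n$ is the {\it depth function} of $I$. By a theorem of Brodmann \cite{B1} it is eventually constant, with limit at most $r-\ell(I)$, where $\ell(I)$ denotes the analytic spread. The first exponent from which it is constant is the {\it index of depth stability}, $\dstab(I)$. Every eventually constant function with values in $\N$ is a depth function \cite{HNTT}. One therefore asks which classes of ideals admit a good bound for $\dstab(I)$, and which depth functions occur in a given class.

Most of the known answers concern monomial ideals. Trung \cite{T} proved that the depth function of an edge ideal has limit $r-\ell(I)$ and that $\dstab(I)<r$. For these ideals the exact index was found in \cite{LTT}, and Wang and Lu \cite{WL} recently obtained a formula for the whole function. Herzog and Qureshi \cite{HQ} proved $\dstab(I)<\ell(I)$ for non-principal polymatroidal ideals.

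Our first result shows that bounds of this kind need no monomial structure. Suppose that $I$ is minimally generated by $\mu$ forms of one degree. We say that $I$ has {\it maximal linear rank} if its linear syzygies generate a module of rank $\mu-1$. Every linearly presented ideal has this property, and so does the edge ideal of every connected graph. We say that $I$ has {\it linear powers} if every $I^n$ has a linear resolution. We write $\lin(I)$ for the length of the linear strand of the minimal resolution of $I$.

\medskip

\noindent{\bf Theorem \ref{BOUND}.} {\it Let $I$ have maximal linear rank. Assume that $I$ has linear powers, or that $\ell(I)=r$, or that the associated graded ring of $I$ is Cohen--Macaulay. Then the depth function of $I$ has limit $r-\ell(I)$, and
$$\dstab(I)\leqslant \ell(I)-\lin(I).$$
In particular, $\dstab(I)<\ell(I)$ unless $I$ is principal.}

\medskip

Herzog and Hibi \cite{HH1} showed that the depth function of an ideal with linear powers is non-increasing. The main result of this paper says exactly which functions occur.

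\medskip

\noindent{\bf Theorem \ref{MAIN}.} {\it Let $K$ be infinite. A function $f\colon\{1,2,\ldots\}\to\N$ is the depth function of an ideal with linear powers in a polynomial ring over $K$ if and only if there is $s\geqslant1$ such that
$$f(1)>f(2)>\cdots>f(s)=f(s+1)=\cdots.$$
The condition is necessary over every field.}

\medskip

Polymatroidal ideals are a basic class of ideals with linear powers. Their depth functions were computed for transversal ideals and ideals of Veronese type in \cite{HRV}. Further cases and bounds for their stability indices are in \cite{HQ,KM,MN,KMS}. We treat all of them. Let $\rho$ be the rank function of the polymatroid. For a partition $\pi$ of $[r]=\{1,\ldots,r\}$ into $|\pi|$ nonempty blocks, put
$$\delta(\pi):=\sum_{A\in\pi}\rho(A)-\rho([r]).$$

\noindent{\bf Theorem \ref{POLY}.} {\it Let $I$ be a polymatroidal ideal. For all $n\geqslant1$,
$$\depth R/I^n=\max_{\pi}\{|\pi|-1-n\delta(\pi)\},$$
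where $\pi$ runs over the partitions of $[r]$.}

\medskip

It follows that the depth functions of polymatroidal ideals are exactly the convex, eventually constant ones (Theorem \ref{CONVEX}). We also get formulas for $\dstab(I)$ and for the index $\astab(I)$ from which $\ass R/I^n$ is constant. Herzog and Qureshi conjectured that the two indices agree for polymatroidal ideals, and counterexamples were given in \cite{KM,KMS}. Theorem \ref{PAIRS} shows that the only relation between them is $\dstab(I)\leqslant\astab(I)$.

Our approach is to regard the linear strands of all powers of $I$ as subspaces of a single exterior algebra over the fraction field of the fiber ring. For monomial ideals, products of linear Koszul cycles were used to bound depths in \cite{HQ}, and a similar wedge product argument for secant complexes appears in \cite[Theorem 3.2]{WL}. The ideals that realize the functions in Theorem \ref{MAIN} come from hyperplane arrangements. Their analysis is modeled on the partial fraction decompositions of Brion and Vergne \cite{BV}. The proof of Theorem \ref{POLY} uses the uncrossing argument behind the Dilworth truncation \cite[Chapter 48]{S}. Conca and Tsakiris \cite{CT} earlier used this truncation to compute the projective dimension of products of ideals of linear forms.

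Section 1 contains the facts on Koszul cycles and polymatroids that we need. The bound for $\dstab(I)$ is proved in Section 2, and the characterization for linear powers in Section 3. Section 4 gives the depth formula for polymatroidal ideals, and Section 5 applies it to their stability indices.

\section{Preliminary}

Throughout, $I$ is a nonzero ideal generated by forms of one degree $d\geqslant1$, and $\ell:=\ell(I)$. Put $F_n:=(I^n)_{nd}$. The subring $F:=\bigoplus_{n\geqslant0}F_n$ of $R$ is the fiber ring of $I$. Its fraction field $L$ has transcendence degree $\ell$ over $K$. Let $Q$ be the fraction field of $R$, and let $V:=R_1$.

Let $\partial$ be the differential of the Koszul complex $\bigwedge V\otimes_KR$, and set
$$Z_i(n):=\ker\Big(\partial\colon \textstyle\bigwedge^iV\otimes_KF_n\longrightarrow\bigwedge^{i-1}V\otimes_KR\Big).$$
Since $I^n$ is zero in degrees below $nd$, we have $Z_i(n)\cong\Tor_i^R(I^n,K)_{nd+i}$. Thus
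$$\lin(I^n)=\max\{i\mid Z_i(n)\ne0\}.$$
The Auslander--Buchsbaum formula gives
\begin{equation}\label{AB}
\depth R/I^n=r-1-\pd I^n\leqslant r-1-\lin(I^n),
\end{equation}
with equality if $I^n$ has a linear resolution.

Write $V_L:=V\otimes_KL$, and let $W$ be the kernel of the $L$-linear map $V_L\to Q$ given by $v\otimes c\mapsto vc$.

\begin{lem}\label{EXT} Inside $\bigwedge^i_LV_L$ we have $Z_i(n)=(\bigwedge^iV\otimes_KF_n)\cap\bigwedge^i_LW$.
\end{lem}

\begin{proof}
Extend a basis of $W$ to a basis of $V_L$ by vectors $u_1,\ldots,u_m$. Their images $\bar u_1,\ldots,\bar u_m$ in $Q$ are linearly independent over $L$. Let $\iota_j$ be contraction with the coordinate function of $u_j$ in this basis. The Koszul differential extends to the map
$$\textstyle\bigwedge^i_LV_L\longrightarrow\bigwedge^{i-1}_LV_L\otimes_LQ,\qquad z\mapsto\sum_{j=1}^m\iota_j(z)\otimes\bar u_j.$$
So $z$ is a cycle if and only if $\iota_j(z)=0$ for all $j$. This means that no $u_j$ occurs in the expansion of $z$, that is, $z\in\bigwedge_L^iW$.
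\end{proof}

\begin{lem}\label{DIM} We have $\dim_LW\leqslant\ell-1$. Hence $\lin(I^n)\leqslant\ell-1$ for all $n\geqslant1$.
\end{lem}

\begin{proof}
Let $m:=r-\dim_LW$. After renumbering, $x_1,\ldots,x_m$ is an $L$-basis of the $L$-span of the variables in $Q$. Then $Q=L(x_1,\ldots,x_m)$. Take $0\ne q\in F_1$. We can write $q=P(x_1,\ldots,x_m)$ for a form $P$ of degree $d$ with coefficients in $L$. As $q\in L$, the polynomial $P-q$ is a nonzero algebraic relation among $x_1,\ldots,x_m$ over $L$. The transcendence degree of $Q$ over $L$ is $r-\ell$, so $r-\ell\leqslant m-1$. This is the first assertion. The second follows from Lemma \ref{EXT}.
\end{proof}

We turn to polymatroids. For $u\in\mathbb Z^r$ and $A\subseteq[r]$, write $u(A):=\sum_{j\in A}u_j$ and $|u|:=u([r])$. We denote the unit vectors by $e_j$ and the indicator vector of $A$ by $\one_A$.

Let $I$ be a monomial ideal generated in degree $d$, and let $B\subseteq\N^r$ be the set of exponents of its minimal generators. The ideal is {\it polymatroidal} if, whenever $u,v\in B$ and $u_i>v_i$, there is $j$ with $u_j<v_j$ and $u-e_i+e_j\in B$. The elements of $B$ are the {\it bases}, and a vector in $\N^r$ is {\it independent} if it lies below a base. The {\it rank function} is $\rho(A):=\max\{u(A)\mid u\in B\}$. We use the following standard facts; see \cite[Chapter 12]{HH2}, \cite[Chapter 44]{S}, \cite{CH} and \cite{HRV}.

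\begin{enumerate}
\item[(P1)] The function $\rho$ is non-decreasing and submodular. A vector $v\in\N^r$ is independent if and only if $v(A)\leqslant\rho(A)$ for all $A$.
\item[(P2)] For $b\in\N^r$, all maximal independent vectors $v\leqslant b$ have the same value of $|v|$.
\item[(P3)] A polymatroidal ideal has a linear resolution. A product of polymatroidal ideals is polymatroidal, and its rank function is the sum of their rank functions.
\item[(P4)] For $\emptyset\ne U\subseteq[r]$, the substitution $x_j\mapsto1$ for $j\notin U$ turns $I$ into the polymatroidal ideal of $K[x_j\mid j\in U]$ with rank function
$$\rho_U(A):=\rho(A\cup([r]\setminus U))-\rho([r]\setminus U),\qquad A\subseteq U.$$
Here we get the unit ideal if $\rho_U(U)=0$.
\end{enumerate}

\section{Depths of powers of ideals of maximal linear rank}

The next lemma expresses the fact that, under maximal linear rank, the generic fiber of the rational map defined by $I$ is a linear space. For $\ell=r$ this is the birationality criterion of \cite{DHS}. We give a direct proof of the form that we need.

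\begin{lem}\label{SPAN} If $I$ has maximal linear rank, then $Z_1(1)$ spans $W$ over $L$, and $\dim_LW=\ell-1$.
\end{lem}

\begin{proof}
Let $W'\subseteq W$ be the $L$-span of $Z_1(1)$, and let $w:=\dim_LW'$. By Lemma \ref{DIM} it suffices to show that $w=\ell-1$.

Write $R\otimes_KL=L[X_1,\ldots,X_r]$, where $X_j=x_j\otimes1$. Then $W'$ is a space of linear forms in this ring, and $D:=L[X]/(W')$ is a polynomial ring over $L$ of dimension $r-w$. The map $L[X]\to Q$, $X_j\mapsto x_j$, factors through $D$. Hence $K[X]\to D$ is injective.

Let $q_1,\ldots,q_\mu$ be a basis of $F_1$. Let $\varphi(X)$ be a matrix whose columns form a basis of the linear syzygies of $q_1(X),\ldots,q_\mu(X)$. By the injectivity just noted, it has rank $\mu-1$ over the fraction field of $D$. The row $(q_1(X),\ldots,q_\mu(X))$ annihilates $\varphi(X)$. So does the row of constants $(q_1,\ldots,q_\mu)\in L^\mu$ over $D$, because the entries of its product with $\varphi(X)$ belong to $Z_1(1)$. The two rows are therefore proportional. In other words, in $D$ we have
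$$q_i(X)=\theta q_i\quad\text{for all }i,\qquad\text{where }\theta:=q_1^{-1}q_1(X).$$
Note that $\theta$ is a nonzero form of degree $d$ in $D$.

Since $q_1,\ldots,q_\mu$ generate the $K$-algebra $F$,
$$L[X]/(q_i(X)-q_i\mid 1\leqslant i\leqslant\mu)\cong R\otimes_FL.$$
The ring on the right is a localization of $R$, so it embeds in $Q$ and $W'$ maps to zero in it. It follows that $D/(\theta-1)\cong R\otimes_FL$. The left side has dimension $r-w-1$. The right side is a finitely generated $L$-domain with fraction field $Q$, so it has dimension $r-\ell$. Thus $w=\ell-1$.
\end{proof}

\begin{prop}\label{GROW} If $I$ has maximal linear rank, then for all $n\geqslant1$,
$$\lin(I^{n+1})\geqslant\min\{\lin(I^n)+1,\ \ell-1\}.$$
Consequently, $\depth R/I^n\leqslant\max\{r-\ell,\ r-n-\lin(I)\}$.
\end{prop}

\begin{proof}
Let $i:=\lin(I^n)$ and $0\ne z\in Z_i(n)$. If $i=\ell-1$, multiplying $z$ by a nonzero element of $F_1$ gives a nonzero element of $Z_i(n+1)$.

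Assume that $i<\ell-1$. By Lemma \ref{SPAN}, $W$ has a basis $w_1,\ldots,w_{\ell-1}$ contained in $Z_1(1)$. By Lemma \ref{EXT} we can write $z=\sum_Gc_Gw_G$, where $c_G\in L$ and $w_G$ is the wedge product indexed by an $i$-subset $G$ of $[\ell-1]$. Choose $G$ with $c_G\ne0$, and choose $j\notin G$. The coefficient of $w_{G\cup\{j\}}$ in $w_j\wedge z$ is $\pm c_G$, so $w_j\wedge z\ne0$. This element lies in both $\bigwedge^{i+1}V\otimes F_{n+1}$ and $\bigwedge^{i+1}_LW$. Hence $Z_{i+1}(n+1)\ne0$.

By induction, $\lin(I^n)\geqslant\min\{\lin(I)+n-1,\ell-1\}$. Now apply (\ref{AB}).
\end{proof}

\begin{thm}\label{BOUND} Let $I$ have maximal linear rank. Assume that $I$ has linear powers, or that $\ell(I)=r$, or that the associated graded ring of $I$ is Cohen--Macaulay. Then the depth function of $I$ has limit $r-\ell(I)$, and
$$\dstab(I)\leqslant \ell(I)-\lin(I).$$
In particular, $\dstab(I)<\ell(I)$ unless $I$ is principal.
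\end{thm}

\begin{proof}
By Proposition \ref{GROW}, $\depth R/I^n\leqslant r-\ell$ for all $n\geqslant\ell-\lin(I)$. In each of the three cases the opposite inequality holds for all $n$. For linear powers it follows from Lemma \ref{DIM} and equality in (\ref{AB}). For $\ell=r$ it is trivial. If the associated graded ring is Cohen--Macaulay, then $\min_n\depth R/I^n=r-\ell$ by \cite[Proposition 3.3]{EH}. Finally, a non-principal ideal of maximal linear rank has $\lin(I)\geqslant1$.
\end{proof}

\begin{cor}\label{STRICT} If $I$ has linear powers, then for all $n\geqslant1$,
$$r-\ell\leqslant\depth R/I^{n+1}\leqslant\max\{r-\ell,\ \depth R/I^n-1\}.$$
Thus the depth function decreases strictly until it reaches $r-\ell$, and it is constant afterwards.
\end{cor}

\begin{proof}
The ideal $I$ is linearly presented, so it has maximal linear rank. Equality holds in (\ref{AB}) for every power. Apply Lemma \ref{DIM} and Proposition \ref{GROW}.
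\end{proof}

\begin{rem}
Let $G$ be a connected graph with at least two edges. Two edges with a common vertex give a linear syzygy of its edge ideal. The syzygies obtained from a spanning tree of the line graph are independent, so the ideal has maximal linear rank. If $G$ is nonbipartite, then $\ell=r$. If $G$ is bipartite, the associated graded ring is Cohen--Macaulay; see \cite[Section 1]{T}. Theorem \ref{BOUND} therefore contains the value of the limit and the inequality $\dstab(I)<r$ of \cite{T} for connected graphs.
\end{rem}

\section{Depth functions of ideals with linear powers}

We now show that Corollary \ref{STRICT} gives the only restriction. Let $S:=K[x_1,\ldots,x_s]$, and let $l_1,\ldots,l_N\in S$ be nonzero linear forms, where $N\geqslant1$. For $X\subseteq[N]$, let $\rk X$ be the dimension of the span of $\{l_j\mid j\in X\}$. In this section we put $R:=S[y_1,\ldots,y_N]$ and
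\begin{equation}\label{IDEAL}
h:=l_1\cdots l_N,\qquad t_j:=y_j/l_j,\qquad I:=(h,\ ht_1,\ \ldots,\ ht_N)\subseteq R.
\end{equation}
The ideal $I$ is generated by forms of degree $N$. We will compute the projective dimensions of its powers by filtering the $R$-module
$$\Phi:=\sum_{a\in\N^N}Rt^a\subseteq R[h^{-1}].$$

Order $\N^N$ as follows: $a'\prec a$ if $|a'|<|a|$, or if $|a'|=|a|$ and the first nonzero entry of $a'-a$ is positive. Let $\Phi_{\prec a}$ be the submodule generated by all $t^{a'}$ with $a'\prec a$, and put $\Phi_{\preceq a}:=\Phi_{\prec a}+Rt^a$.

Call $j\in[N]$ {\it active} for $a$ if $l_j$ lies in the span of $\{l_i\mid i>j,\ a_i>0\}$. Let $\Act(a)$ be the set of active indices, and set
$$J_a:=(l_i\mid i\in\supp a)+(y_j\mid j\in\Act(a))\subseteq R.$$

\begin{lem}\label{IDENTITY} Let $b\in\N^N$, and let $\mathcal A(b)$ be the set of $a\in\N^N$ such that $a\leqslant b$ and $a_j=b_j$ for all $j\in\Act(a)$. Then
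$$\sum_{a\in\mathcal A(b)}z^{|b|-|a|}(1-z)^{\rk\supp a}=1.$$
\end{lem}

\begin{proof}
Whether $j$ is active depends only on $a_{j+1},\ldots,a_N$. The forms indexed by the inactive elements of $\supp a$ are a basis of the span of $\{l_i\mid i\in\supp a\}$. So the summand is a product over $j$, in which the $j$-th factor is $z^{b_j-a_j}(1-z)$ if $j$ is inactive and $a_j>0$, and is $z^{b_j-a_j}$ otherwise.

Fix $a_{j+1},\ldots,a_N$ and sum the $j$-th factor over the allowed values of $a_j$. If $j$ is active, only $a_j=b_j$ is allowed, and the sum is $1$. If $j$ is inactive, the sum is
$$z^{b_j}+(1-z)\sum_{a_j=1}^{b_j}z^{b_j-a_j}=1.$$
Summing successively over $a_1,a_2,\ldots,a_N$ proves the lemma.
\end{proof}

\begin{lem}\label{QUOT} For every $a\in\N^N$, the map $1\mapsto t^a$ induces an isomorphism $R/J_a\cong\Phi_{\preceq a}/\Phi_{\prec a}$.
\end{lem}

\begin{proof}
If $a_i>0$, then $l_it^a=y_it^{a-e_i}\in\Phi_{\prec a}$. If $j$ is active, write $l_j=\sum c_il_i$, where $c_i\in K$ and the sum is over the indices $i>j$ with $a_i>0$. Then
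$$y_jt^a=l_jt^{a+e_j}=\sum c_iy_it^{a+e_j-e_i}\in\Phi_{\prec a}.$$
So we have surjections
\begin{equation}\label{SURJ}
R/J_a\longrightarrow\Phi_{\preceq a}/\Phi_{\prec a}.
\end{equation}

To prove injectivity we compare Hilbert series. Grade $R[h^{-1}]$ by the total degree in the $x$-variables and the multidegree in the $y$-variables. Then $t^a$ has degree $(-|a|,a)$, and we shift $R/J_a$ so that (\ref{SURJ}) preserves degrees.

Fix a $y$-degree $b$. The part of $\Phi$ in this degree is
$$\sum_{a\leqslant b}Sy^{b-a}t^a=Sy^b/l^b,\qquad\text{where } l^b:=l_1^{b_1}\cdots l_N^{b_N}.$$
Its Hilbert series with respect to the $x$-degree is $z^{-|b|}(1-z)^{-s}$. This is the sum of the series of the targets of (\ref{SURJ}) in $y$-degree $b$; only the finitely many $a\leqslant b$ contribute.

The source of (\ref{SURJ}) is nonzero in $y$-degree $b$ exactly when $a\in\mathcal A(b)$. Its series is then $z^{-|a|}(1-z)^{\rk\supp a-s}$. By Lemma \ref{IDENTITY}, these series also add up to $z^{-|b|}(1-z)^{-s}$. Hence all the maps (\ref{SURJ}) are bijective in $y$-degree $b$. Since $b$ is arbitrary, the lemma follows.
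\end{proof}

\begin{prop}\label{ARR} The ideal $I$ in {\rm(\ref{IDEAL})} has linear powers, and
$$\pd I^n=\max\{|X|\mid X\subseteq[N],\ \rk X\leqslant n\}\quad\text{for all }n\geqslant1.$$
\end{prop}

\begin{proof}
We return to the standard grading, in which every $t^a$ has degree $0$. The module $h^{-n}I^n$ is generated by the $t^a$ with $|a|\leqslant n$, and these exponents form an initial segment for $\prec$. By Lemma \ref{QUOT}, this module has a finite filtration with quotients $R/J_a$, $|a|\leqslant n$.

The ideal $J_a$ is generated by
$$c(a):=\rk\supp a+|\Act(a)|=|\supp a\cup\Act(a)|$$
independent linear forms. So $\Tor_i^R(R/J_a,K)$ is concentrated in degree $i$ and has dimension $\binom{c(a)}{i}$. By induction along the filtration, $\Tor_i^R(-,K)$ of each term is concentrated in degree $i$, and all connecting maps vanish for degree reasons. Therefore $I^n$ has a linear resolution, and
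$$\pd I^n=\max\{c(a)\mid |a|\leqslant n\}.$$

If $|a|\leqslant n$, the set $\supp a\cup\Act(a)$ has rank at most $n$. This gives one inequality. Conversely, let $\rk X\leqslant n$. Let $Y$ be the set of $j\in X$ for which $l_j$ is not in the span of $\{l_i\mid i\in X,\ i>j\}$, and put $a:=\one_Y$. For every $j$, the forms indexed by $\{i\in Y\mid i>j\}$ and by $\{i\in X\mid i>j\}$ have the same span. Hence $X\setminus Y\subseteq\Act(a)$. Also $|a|=\rk X\leqslant n$. Thus $\pd I^n\geqslant c(a)\geqslant|X|$.
\end{proof}

The arrangements that we need are generic realizations of nested matroids.

\begin{lem}\label{NESTED} Let $K$ be infinite, and let $0=p_0<p_1<\cdots<p_s=N$ be integers. There are nonzero linear forms $l_1,\ldots,l_N\in S$ such that
$$\max\{|X|\mid\rk X\leqslant n\}=p_n\quad\text{for }n=1,\ldots,s.$$
\end{lem}

\begin{proof}
Let $V_m$ be the span of $x_1,\ldots,x_m$. Choose the forms in order. For $p_{m-1}<j\leqslant p_m$, take $l_j\in V_m$ outside every proper subspace of $V_m$ that is spanned by a subset, possibly empty, of $l_1,\ldots,l_{j-1}$. This is possible because $K$ is infinite.

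The first $p_n$ forms lie in $V_n$, so the maximum is at least $p_n$. Now let $|X|>p_n$, and let $j_1<\cdots<j_{n+1}$ be the $n+1$ largest elements of $X$. Since the $p_i$ increase strictly, for $1\leqslant m\leqslant n+1$ we have
$$j_m\geqslant p_n+1-(n+1-m)\geqslant p_{m-1}+1.$$
So $l_{j_m}$ was chosen in a space of dimension at least $m$. It is therefore not in the span of $l_{j_1},\ldots,l_{j_{m-1}}$. Hence $\rk X\geqslant n+1$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{MAIN} Let $K$ be infinite. A function $f\colon\{1,2,\ldots\}\to\N$ is the depth function of an ideal with linear powers in a polynomial ring over $K$ if and only if there is $s\geqslant1$ such that
$$f(1)>f(2)>\cdots>f(s)=f(s+1)=\cdots.$$
The condition is necessary over every field.
\end{thm}

\begin{proof}
Necessity is Corollary \ref{STRICT}. For the converse, put $p_n:=f(1)-f(n)+1$ for $n\geqslant1$, and $N:=p_s$. Take the forms given by Lemma \ref{NESTED} and the ideal $I$ in (\ref{IDEAL}). By Proposition \ref{ARR}, $I$ has linear powers and $\pd I^n=p_n$ for all $n\geqslant1$. As $\dim R=s+N$,
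$$\depth R/I^n=s+N-1-p_n=f(n)+\kappa,\qquad\text{where }\kappa:=s-1-f(s).$$
If $\kappa\leqslant0$, it suffices to adjoin $-\kappa$ new variables to $R$.

Assume that $\kappa>0$. The set $\bigcup_n\ass R/I^n$ is finite by \cite{B2}, and it does not contain the maximal homogeneous ideal. So there is a linear form $g$ that is regular on every $R/I^n$. Put $R':=R/(g)$ and $I':=IR'$. The graded Betti numbers of $R'/(I')^n$ over $R'$ are those of $R/I^n$ over $R$. Hence $I'$ has linear powers and depth function $f+\kappa-1$. Repeating this step $\kappa$ times in all gives the required ideal.
\end{proof}

\begin{exm}
Take $N\geqslant s\geqslant2$ linear forms in $s$ variables, any $s$ of which are independent. Then $I$ has linear powers, and the projective dimensions of $I,I^2,I^3,\ldots$ are
$$1,\ 2,\ \ldots,\ s-1,\ N,\ N,\ \ldots.$$
So an arbitrarily large drop in depth can follow an arbitrarily long run of drops by one.
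\end{exm}

\begin{rem}
Our construction needs a sufficiently large field, and the ideals are in general not monomial. We do not know whether the sufficiency in Theorem \ref{MAIN} holds over a fixed finite field, or for monomial ideals.
\end{rem}

\section{Depths of powers of polymatroidal ideals}

From now on $R=K[x_1,\ldots,x_r]$, the field $K$ is arbitrary, and $I$ is a polymatroidal ideal with set of bases $B$ and rank function $\rho$. Thus $d=\rho([r])$. By (P1), $\delta(\pi)\geqslant0$ for every partition $\pi$ of $[r]$.

For $b\in\N^r$, let
$$\mathcal M_b:=\{G\subseteq[r]\mid b-\one_G\in B\}.$$
Every member of $\mathcal M_b$ has $i:=|b|-d$ elements. The part of $\bigwedge^iV\otimes F_1$ of multidegree $b$ has a basis indexed by $\mathcal M_b$, and on it the Koszul differential is the augmented simplicial boundary. Hence $Z_i(1)$ is nonzero in multidegree $b$ if and only if there is a nonzero simplicial cycle
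\begin{equation}\label{CYCLE}
\sum_{G\in\mathcal M_b}c_G[G],\qquad c_G\in K.
\end{equation}

\begin{lem}\label{PD} We have $\pd I=\min_\pi\{r-|\pi|+\delta(\pi)\}$.
\end{lem}

\begin{proof}
By (P3), $\pd I=\lin(I)$. For $\emptyset\ne A\subseteq[r]$, put $g(A):=\rho(A)+|A|-1$. For every partition $\pi$,
\begin{equation}\label{SUM}
\sum_{A\in\pi}g(A)=d+r-|\pi|+\delta(\pi).
\end{equation}

First take a nonzero cycle (\ref{CYCLE}) with $|b|=d+\pd I$. Let $j\in A\subseteq[r]$. A nonzero simplicial cycle cannot have $j$ in all of its faces, so some $G\in\mathcal M_b$ misses $j$. Then
$$b(A)=(b-\one_G)(A)+|G\cap A|\leqslant g(A).$$
Summing over the blocks of any partition $\pi$ and using (\ref{SUM}), we get $\pd I\leqslant r-|\pi|+\delta(\pi)$.

For the opposite inequality, fix a base $u^0$. It satisfies $u^0(A)\leqslant g(A)$ for all $A\ne\emptyset$. Choose a maximal integer vector $b\geqslant u^0$ subject to
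$$b(A)\leqslant g(A)\quad\text{for all }A\ne\emptyset.$$
Call a nonempty set {\it tight} if equality holds. By maximality, every index lies in a tight set. If two tight sets $A,A'$ meet, then by submodularity
$$b(A\cup A')\geqslant g(A)+g(A')-g(A\cap A')\geqslant g(A\cup A'),$$
so their union is tight. The maximal tight sets therefore form a partition $\pi$. By (\ref{SUM}), $|b|-d=r-|\pi|+\delta(\pi)$. It remains to find a nonzero cycle (\ref{CYCLE}) for this $b$.

{\it Claim:} for every $j\in[r]$, some $G\in\mathcal M_b$ misses $j$.

Let $v$ be obtained from $b-\one_{[r]}+e_j$ by replacing its negative entries by $0$. Let $A\subseteq[r]$ and $A':=A\cap\supp v$. If $A'\ne\emptyset$, then
$$v(A)=v(A')\leqslant b(A')-|A'|+1\leqslant\rho(A')\leqslant\rho(A).$$
So $v$ is independent by (P1). Both $v$ and the base $u^0$ lie below $b$. By (P2) there is a base $u$ with $v\leqslant u\leqslant b$. Then $b-u=\one_G$ for a set $G$ missing $j$, which proves the claim.

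In particular $\mathcal M_b\ne\emptyset$. An exchange between two bases in the box $b-\one_{[r]}\leqslant u\leqslant b$ stays in this box. So the complements of the members of $\mathcal M_b$ are the bases of a matroid, and $\mathcal M_b$ is the set of bases of its dual. By the claim, the latter matroid has no coloops. The independence complex of a matroid without coloops has nonzero reduced homology in its top dimension, over every field \cite{Bj}. A nonzero top-dimensional cycle has the form (\ref{CYCLE}), and the proof is complete.
\end{proof}

\begin{thm}\label{POLY} Let $I$ be a polymatroidal ideal. For all $n\geqslant1$,
$$\depth R/I^n=\max_{\pi}\{|\pi|-1-n\delta(\pi)\},$$
where $\pi$ runs over the partitions of $[r]$.
\end{thm}

\begin{proof}
By (P3), $I^n$ is polymatroidal with rank function $n\rho$. Apply Lemma \ref{PD} to $I^n$ and use (\ref{AB}).
\end{proof}

A function $f$ on the positive integers is {\it convex} if $f(t-1)-2f(t)+f(t+1)\geqslant0$ for all $t\geqslant2$.

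\begin{thm}\label{CONVEX} A function $f\colon\{1,2,\ldots\}\to\N$ is the depth function of a polymatroidal ideal if and only if it is convex and eventually constant.
\end{thm}

\begin{proof}
A maximum of affine functions is convex, so necessity follows from Theorem \ref{POLY}.

Conversely, let $f$ be convex with eventual value $c$. Adjoining a variable raises all depths by one, so we may assume that $c=0$. If $f=0$, take $(x_1)\subseteq K[x_1]$. Otherwise, form the finite list $t_1,\ldots,t_m$ in which each $t\geqslant2$ occurs $f(t-1)-2f(t)+f(t+1)$ times. Then
$$f(n)=\sum_{j=1}^m\max\{0,t_j-n\},$$
because both sides have the same second differences and vanish for large $n$.

Choose sets $E_1,\ldots,E_m$ with union $[r]$ such that $1\in E_j$, $|E_j|=t_j+1$, and $E_i\cap E_j=\{1\}$ for $i\ne j$. Let $I_j$ be generated by all squarefree monomials of degree $t_j$ in the variables indexed by $E_j$. It is polymatroidal, with rank function $\min\{|A|,t_j\}$ on $E_j$. Let $\delta_j$ be the corresponding function on partitions of $E_j$. It equals $1$ on every partition with at least two blocks. Hence
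$$\max_{\pi_j}\{|\pi_j|-1-n\delta_j(\pi_j)\}=\max\{0,t_j-n\}.$$

Let $I:=I_1\cdots I_m$. A partition $\pi$ of $[r]$ induces a partition $\pi_j$ of each $E_j$, and $\delta(\pi)=\sum_j\delta_j(\pi_j)$ by (P3). Counting the blocks that miss $1$ gives $|\pi|-1\leqslant\sum_j(|\pi_j|-1)$. Moreover, any choice of $\pi_1,\ldots,\pi_m$ arises with equality: merge the blocks containing $1$ and keep all the others. By Theorem \ref{POLY}, the depth function of $I$ is $f$.
\end{proof}

\begin{exm}
Let $G$ be a connected simple graph with $v\geqslant2$ vertices and edge set $[r]$. Let $I$ be generated by the products of the variables over the spanning trees of $G$. Theorem \ref{POLY} gives
$$\depth R/I^2=2v-3-\min_\pi\sum_{A\in\pi}(2\rho(A)-1).$$
Splitting a block into its connected components does not increase the sum. For a connected block $A$ with vertex set $V(A)$ we have $2\rho(A)-1=2|V(A)|-3$. By the theorem of Lov\'asz and Yemini \cite{LY}, the minimum is therefore the rank of the generic rigidity matroid of $G$ in the plane. So $\depth R/I^2$ is the number of internal degrees of freedom of a generic plane framework on $G$. In particular, it is zero if and only if $G$ is generically rigid.
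\end{exm}

\section{The indices of stability of polymatroidal ideals}

Let $c$ be the largest number of blocks in a partition $\pi$ of $[r]$ with $\delta(\pi)=0$. This is the number of connected components of the polymatroid. For a partition $\pi$ of a nonempty set $U\subseteq[r]$, put
$$\delta_U(\pi):=\sum_{A\in\pi}\rho_U(A)-\rho_U(U).$$
Call $U$ {\it admissible} if $\rho_U(U)>0$ and $\delta_U(\pi)>0$ whenever $|\pi|\geqslant2$. Write $P_U:=(x_j\mid j\in U)$.

\begin{thm}\label{INDEX} Let $I$ be a polymatroidal ideal.
\begin{enumerate}
\item The limit of the depth function is $c-1$. The index $\dstab(I)$ is the maximum of $1$ and the numbers
$$\left\lceil\frac{|\pi|-c}{\delta(\pi)}\right\rceil,$$
where $\pi$ runs over the partitions of $[r]$ with $\delta(\pi)>0$.
\item $P_U\in\ass R/I^n$ if and only if $\rho_U(U)>0$ and $n\delta_U(\pi)\geqslant|\pi|-1$ for every partition $\pi$ of $U$.
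\item The index $\astab(I)$ is the maximum of $1$ and the numbers
$$\left\lceil\frac{|\pi|-1}{\delta_U(\pi)}\right\rceil,$$
where $U$ is admissible and $\pi$ is a partition of $U$ with $|\pi|\geqslant2$.
\end{enumerate}
\end{thm}

\begin{proof}
In Theorem \ref{POLY}, the largest contribution of a partition with $\delta(\pi)=0$ is $c-1$. Any other partition contributes at most $c-1$ exactly when $n\delta(\pi)\geqslant|\pi|-c$. This proves (1).

The prime $P_U$ is associated to $R/I^n$ if and only if the ideal obtained from $I^n$ by setting $x_j=1$ for $j\notin U$ is proper and its quotient ring has depth zero. So (2) follows from (P4) and Theorem \ref{POLY}. By (2), the sets $\ass R/I^n$ increase with $n$, and their union consists of the primes $P_U$ with $U$ admissible. This gives (3).
\end{proof}

Karimi and Mafi \cite{KM} found polymatroidal ideals whose two indices differ. We can now determine all possible pairs.

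\begin{thm}\label{PAIRS} Let $a,b$ be positive integers. There is a polymatroidal ideal $I$ with $\astab(I)=a$ and $\dstab(I)=b$ if and only if $b\leqslant a$.
\end{thm}

\begin{proof}
Let $I$ be polymatroidal, and let $\pi_0$ be a partition with $c$ blocks and $\delta(\pi_0)=0$. Every base $u$ satisfies $u(C)=\rho(C)$ for all $C\in\pi_0$. Hence $\rho_C$ is the restriction of $\rho$ to $C$. Submodularity gives
$$\rho(A\setminus C)+\rho_C(A\cap C)\leqslant\rho(A)\leqslant\rho(A\setminus C)+\rho(A\cap C),$$
and therefore $\rho(A)=\sum_{C\in\pi_0}\rho(A\cap C)$ for all $A$. By the maximality of $c$, every block $C\in\pi_0$ with $|C|\geqslant2$ is admissible.

Let $n:=\astab(I)$. Let $\pi$ be any partition of $[r]$, and let $\pi_C$ be the partition that it induces on $C$. By Theorem \ref{INDEX}(3) we have $n\delta_C(\pi_C)\geqslant|\pi_C|-1$; this is trivial if $|C|=1$. Thus
$$n\delta(\pi)=\sum_{C\in\pi_0}n\delta_C(\pi_C)\geqslant\sum_{C\in\pi_0}(|\pi_C|-1)\geqslant|\pi|-c.$$
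By Theorem \ref{INDEX}(1), $\dstab(I)\leqslant\astab(I)$.

Conversely, let $b\leqslant a$. Write $[r]$ as a disjoint union $X\cup\{e\}\cup Y$ with $|X|=a+1$ and $|Y|=b+1$, and put $X':=X\cup\{e\}$. By (P3) there is a polymatroidal ideal $I$ with rank function
$$\rho(A)=\min\{|A\cap X|,a\}+\min\{|A\cap X'|,1\}+\min\{|A\cap Y|,b\}.$$
Let a partition $\pi$ induce $\pi'$ on $X'$ and $\pi''$ on $Y$. Then $|\pi|\leqslant|\pi'|+|\pi''|$. The second summand of $\rho$ contributes $|\pi'|-1$ to $\delta(\pi)$, and the third contributes $1$ if $|\pi''|\geqslant2$. Hence
$$|\pi|-1-n\delta(\pi)\leqslant1+\max\{0,b-n\}.$$
Equality is attained by $\{X',Y\}$ or by the partition into $X'$ and the singletons of $Y$. By Theorem \ref{POLY}, $\dstab(I)=b$.

An admissible set $U$ lies in $X'$ or in $Y$, since otherwise $\delta_U$ vanishes on $\{U\cap X',U\cap Y\}$. For $U=X'$ we have $\delta_U(\pi)\geqslant|\pi|-1$, so this set contributes $1$ in Theorem \ref{INDEX}(3). If $e\in U\subsetneq X'$, then $\rho_U(\{e\})=0$, so $U$ is not admissible. If $U\subseteq X$ or $U\subseteq Y$, then $\rho_U(A)=\min\{|A|,|U|-1\}$. Such a set is admissible when $|U|\geqslant2$, and its largest contribution is $|U|-1$. Therefore $\astab(I)=\max\{a,b\}=a$.
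\end{proof}

\end{document}
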